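\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\emph}{\textbf}
\newcommand{\R}{\mathcal{R}}

\title{Reconfiguration of Three Equal Districts by Recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov chains used in the analysis of electoral maps walk on the partitions of a graph into connected \emph{districts} of equal size. Their basic step, a \emph{recombination}, merges two districts and divides the union again. Tucker-Foltz conjectured that recombinations connect all partitions of a square grid into three districts of exactly equal size. We prove this conjecture for every rectangular grid: on an $a\times b$ grid, $O(ab\max\{a,b\})$ recombinations always suffice. The only rectangular grids previously covered by a general theorem were those with three rows. We also prove that the space of balanced three-district maps is connected for every 3-connected triangulated disk, and in particular for every maximal planar graph, and we show that 3-connectivity cannot be dropped. Both connectedness results extend to every tolerance on the district sizes.
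\end{abstract}

\section{Introduction}

A common test for gerrymandering compares a proposed district map with a large random sample of alternatives. The territory is modeled by a graph, and a map is a partition of its vertices into connected districts of equal population. The sample is often generated by the ReCom chain of DeFord, Duchin, and Solomon~\cite{DDS}, which repeatedly merges two districts and divides their union into two new ones. The chain can reach every map only if the space of maps is connected under this operation.

Very little is known about this question when the districts are large and must have exactly the same size (see~\cite{BUD,EJV}). It is trivial for two districts. For three districts, Tucker-Foltz~\cite[Conjecture~1.1]{TF} conjectured that the space is connected for every square grid whose side length is divisible by three. The known proofs for three districts on large lattices~\cite{SOSA,Cannon} let the sizes deviate by one vertex. This allows a surplus vertex to be passed from one district to the next. Under exact balance, a district that receives a vertex must return one to the same partner in the same move, and it may have no vertex that it can return.

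We overcome this obstacle with the shrinking method of Akitaya et al.~\cite{Source}. They studied single-vertex switches with no constraint on sizes, and showed that a district can be dismantled one vertex at a time, the only obstruction being the leaf blocks of the ambient graph. We apply their method to the union of two districts. There, leaf blocks become useful, because they supply vertices that can be handed to the third district. Shrinking lets us divide the union so that both parts own a leaf block (Lemma~\ref{lem:heavy}). The third district can then release a vertex to either part and be repaid at once.

\smallskip\noindent\textbf{Our Results.}
For a graph $G$ with $n=3m$ vertices, let $\R_s(G)$ be the graph whose nodes are the three-district maps with all sizes in $[m-s,m+s]$, and whose edges are the recombinations.
\begin{enumerate}
\item \textbf{Grids.} If $G$ is an $a\times b$ grid, then $\R_0(G)$ is connected and has diameter $O(ab\max\{a,b\})$ (Theorem~\ref{thm:grid}). This settles the conjecture of Tucker-Foltz.
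\item \textbf{Triangulations.} If $G$ is a 3-connected plane graph whose bounded faces are triangles, then $\R_0(G)$ is connected (Theorem~\ref{thm:disk}). For every $m\ge2$, this fails for some biconnected graph of the same kind (Observation~\ref{obs:locked}).
\item \textbf{Slack.} In both settings, $\R_s(G)$ is connected for every $s\ge0$ (Theorem~\ref{thm:slack}).
\end{enumerate}
Districts are not required to be simply connected.

\smallskip\noindent\textbf{Related Previous Work.}
The closest result is due to Emre, Jerison, and Veomett~\cite{EJV}, who proved that $\R_0(G)$ is connected for the $3\times b$ grid. Cannon~\cite{Cannon} proved connectedness for three simply connected districts in a triangular region of the triangular lattice, when each size may differ by one from a prescribed value. She proposed general planar triangulations as a further goal. Akitaya et al.~\cite{SOSA} simplified and strengthened her theorem, and proved its analogue for rectangular grids, again with a deviation of one vertex (see the account in~\cite{EJV}). These two papers allow unequal prescribed sizes, which we do not consider.

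For $k$ districts in a Hamiltonian graph, a slack of $n/k$ guarantees connectedness, while reachability with small slack is PSPACE-complete already for three districts in a planar graph~\cite{Recom}. Maps that admit no recombination exist for small districts in grids~\cite{TF}, and for six districts in triangulations~\cite{EJV}. Balanced three-district maps exist in every 3-connected graph on $3m$ vertices by the theorem of Gy\H{o}ri and Lov\'asz~\cite{Gyori,Lovasz}.

Several of our tools have precedents. The orders produced by shrinking are the $st$-numberings of Lempel, Even, and Cederbaum~\cite{LEC}. Trading protruding parts of two districts appears in Cannon's unwinding lemma~\cite{Cannon} and in the two-district analysis of the balanced up-down walk~\cite{BUD}. Lemma~\ref{lem:shell} is a version of the canonical ordering of triangulations~\cite{FPP}.

\smallskip\noindent\textbf{Organization.}
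Section~\ref{sec:pre} derives the consequences of shrinking that both main proofs use. Section~\ref{sec:grid} treats grids, Section~\ref{sec:disk} treats triangulations, and Section~\ref{sec:slack} adds slack. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:pre}

We identify a vertex set with the subgraph it induces, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. A \emph{neighbor} of a set $X$ is a vertex outside $X$ that is adjacent to $X$. A graph is \emph{biconnected} if it is connected, has at least two vertices, and has no cut vertex. A \emph{block} is a maximal biconnected subgraph, and a \emph{leaf block} is a block that contains exactly one cut vertex.

Throughout, $G=(V,E)$ is a biconnected plane graph with outer cycle $\partial$ and $n=3m$ vertices, where $m\ge2$. A \emph{map} is an unordered partition of $V$ into three nonempty connected sets, its \emph{districts}. It is \emph{balanced} if each district has $m$ vertices. Two distinct maps are related by a \emph{recombination} if they share a district. Thus all balanced maps that contain a given district lie in one component of $\R_0(G)$. A \emph{split} of a set $H$ is a partition of $H$ into two nonempty connected sets, and it is \emph{even} if both have $m$ vertices.

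We often use the following consequence of the Jordan curve theorem: the two parts of a split of a biconnected plane graph meet its outer cycle in complementary arcs, one of which may be empty.

\subsection{Shrinking}

Let $Y$ be a connected set with at least two vertices, and let $y\in Y$. There are a block $L$ of $Y$ and a vertex $c\in L$ such that $L-c$ contains neither $y$ nor a cut vertex of $Y$. Indeed, take $L=Y$ and $c=y$ if $Y$ is biconnected, and a suitable leaf block with its cut vertex otherwise. We call $L-c$ an \emph{end of $Y$ away from $y$}. Its only neighbor in $Y$ is $c$.

An order of the vertices of a graph is \emph{bipolar} if all proper prefixes and suffixes are connected. The next lemma is the shrinking lemma of~\cite[Lemma~3]{Source} for two districts; see also~\cite{LEC}.

\begin{lemma}\label{lem:shrink}
Let $x\ne y$ be vertices of a graph $J$. If $J$ is biconnected after adding the edge $xy$, then $J$ has a bipolar order from $x$ to $y$.
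\end{lemma}
\begin{proof}
Start with the connected sets $X=\{x\}$ and $Y=J-x$. While $Y\ne\{y\}$, take an end $L-c$ of $Y$ away from $y$. Since $c$ is not a cut vertex of the augmented graph, some vertex of $L-c$ is adjacent to $X$. Move it from $Y$ to $X$. Both sets stay connected, and the order of the moves is the required order.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $H$ be a biconnected set with $|H|\ge3$, and let $u\in H$ be a vertex whose neighbors in $H$ lie on a path in $H-u$.
\begin{enumerate}
\item[(a)] $H-u$ has a bipolar order that starts and ends at neighbors of $u$.
\item[(b)] If $|H|=2m$ and $v\notin H$ has at least two neighbors in $H-u$, then $H$ has an even split $(A,B)$ such that $u\in A$, and $A-u$ is connected and adjacent to $v$.
\end{enumerate}
The hypothesis on $u$ holds in particular if $u$ has degree two in $H$.
\end{lemma}
\begin{proof}
(a) Trim the path so that its endpoints $x$ and $y$ are neighbors of $u$. For any $c\in H-u$, every component of $H-u-c$ contains a neighbor of $u$. Once we add the edge $xy$, the neighbors of $u$ other than $c$ are connected along the path and this edge. Hence Lemma~\ref{lem:shrink} applies.

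(b) The order has $2m-1$ vertices, and some neighbor of $v$ in it is not the middle vertex. After reversing the order if necessary, this neighbor is among the first $m-1$ vertices. Let $A$ consist of these $m-1$ vertices and $u$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $(A,B)$ be an even split of a connected set $H$ such that $B$ contains no cut vertex of $H$. Let $P_1$ and $P_2$ be disjoint connected subsets of $A$, both adjacent to $B$. Then some even split of $H$ has $P_1$ in one part and $P_2$ in the other.
\end{lemma}
\begin{proof}
Extend $P_1$ and $P_2$ to a split $(A_1,A_2)$ of $A$, and contract $A_1$ and $A_2$ to adjacent vertices $a_1$ and $a_2$. In the contracted graph, no vertex of $B$ is a cut vertex. Neither is $a_1$ or $a_2$, as $B$ is connected and adjacent to both. By Lemma~\ref{lem:shrink}, there is a bipolar order from $a_1$ to $a_2$. Add the first $m-|A_1|$ vertices of $B$ to $A_1$, and the others to $A_2$.
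\end{proof}

\subsection{Cores and Outer Districts}

Let $(A,B)$ be a split of a connected set $H$. Any two edges between $A$ and $B$ lie on a common cycle, so all such edges belong to one block $K$ of $H$, the \emph{core}. It is the only block that meets both parts, and $A\cap K$ and $B\cap K$ are connected. Deleting the edges of $K$ from $H$ leaves one component $T_x$ for each $x\in K$, and $T_x$ lies in the same part as $x$. We call $x$ \emph{heavy} if $T_x\ne\{x\}$. In that case $T_x$ contains a leaf block of $H$. Note also that if a part contains a leaf block of $H$, then it stays connected when we remove any vertex of that block other than its cut vertex.

\begin{lemma}\label{lem:heavy}
If the core $K$ of an even split of $H$ has at least two heavy vertices, then $H$ has an even split with core $K$ in which both parts contain a heavy vertex.
\end{lemma}
\begin{proof}
Suppose that all heavy vertices lie in the part $A$, and let $x$ and $x'$ be two of them. Then the other part $B$ lies in $K$ and contains no cut vertex of $H$. By Menger's theorem, $K$ contains two disjoint paths from $\{x,x'\}$ to $B$. Apply Lemma~\ref{lem:rotate} to their initial segments in $A$. The new split separates $x$ from $x'$, so its core is again $K$.
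\end{proof}

A district $C$ is \emph{outer} if it meets $\partial$ and $V\setminus C$ is connected.

\begin{lemma}\label{lem:outer}
Every balanced map is within one recombination of a balanced map with an outer district.
\end{lemma}
\begin{proof}
Suppose that $(A,B,C)$ has no outer district, and that $A$ meets $\partial$. Then $B$ and $C$ are not adjacent, so both are adjacent to $A$. As neither is outer, both avoid $\partial$. Let $S\subseteq A$ consist of $\partial$ and the neighbors of $C$. A cut vertex of $A\cup B$ that lies in $B$ would be a cut vertex of $G$, so there is none. By Menger's theorem there are two disjoint paths from $B$ to $S$ whose inner vertices avoid $B\cup S$. These paths avoid $C$. By Lemma~\ref{lem:rotate}, $A\cup B$ has an even split $(A',B')$ in which both parts meet $S$.

Say that $A'$ meets $\partial$. If $B'$ is adjacent to $C$, then $A'$ is outer. Otherwise $B'$ meets $\partial$ and $A'$ is adjacent to $C$, so $B'$ is outer.
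\end{proof}

\section{Connectedness for Grids}\label{sec:grid}

\begin{theorem}\label{thm:grid}
Let $G$ be the $a\times b$ grid, where $ab$ is divisible by three. Then $\R_0(G)$ is connected and its diameter is $O(ab\max\{a,b\})$.
\end{theorem}

A path has only one balanced map, so we may assume that $G$ has $a=3h$ rows and $b\ge2$ columns. Then $m=hb$. The vertex $(i,j)$ lies in the $i$th row from the top and the $j$th column from the left. The \emph{canonical map} consists of three bands of $h$ rows each.

In this section, $C$ is an outer district of a balanced map and $H=V\setminus C$. As $C$ and $H$ are connected and $C$ meets $\partial$, planarity gives three properties.
\begin{enumerate}
\item[(P1)] $C\cap\partial$ is an arc of $\partial$, or all of $\partial$.
\item[(P2)] No unit square has one diagonal pair in $C$ and the other in $H$.
\item[(P3)] No cycle in $H$ encloses a vertex of $C$. Hence a block of $H$ with at least three vertices consists of all grid points in a simple polygon made of grid edges.
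\end{enumerate}
A \emph{corner} of such a block is a vertex at which the polygon has interior angle $\pi/2$. The block has at least four corners, and each of them has degree two in the block. Two vertices of the block are \emph{opposite} if they form a diagonal of one of its unit squares.

A \emph{cap} of $C$ is a set $Q=\{(i,p),\dots,(i,q)\}\subseteq C\setminus\partial$ such that $(i,p-1)$, $(i,q+1)$, and all vertices directly above $Q$ lie in $H$, while all vertices directly below $Q$ lie in $C$. The three rotations of this pattern are also caps.

The proof of Theorem~\ref{thm:grid} has three steps. Lemma~\ref{lem:caps} removes all caps, Lemma~\ref{lem:convex} describes the resulting shape of $H$, and Lemma~\ref{lem:finish} reaches the canonical map.

\subsection{Removing Caps}

\begin{lemma}\label{lem:caps}
From a balanced map with an outer district, $O(ab\max\{a,b\})$ recombinations lead to a balanced map with an outer district that has no cap.
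\end{lemma}
\begin{proof}
Let $Q$ be a cap of $C$, and rotate the picture so that $Q$ is oriented as in the definition. Put $v=(i,p)$, $\ell=(i,p-1)$, $r=(i,q+1)$, and $t=(i-1,p)$. For $|Q|=3$, the neighborhood of $Q$ is
\[
\begin{matrix}
H&t&H&H&H\\
\ell&v&Q&Q&r\\
&C&C&C&
\end{matrix}
\]
where $(i-1,p-1)$ and $(i-1,q+1)$ lie in $H$ by (P2). The set $C-v$ is connected, because the vertices below $Q$ lie in $C$. It meets $\partial$, because $v\notin\partial$. We will trade $v$ for a vertex of $H$. Call $u\in H$ \emph{spare} if
\begin{itemize}
\item $u$ is adjacent to $C-v$ and is not a cut vertex of $H$;
\item $u$ has at most one horizontal and at most one vertical neighbor in $H$; and
\item $u\ne\ell$, unless $\ell$ has only one neighbor in $H$.
\end{itemize}
The vertices directly above $Q$, including $t$, are not spare.

\begin{claim}\label{cl:spare}
If $H$ is biconnected, then it has a spare corner. If $L$ is a leaf block of $H$ with cut vertex $x$, then $L$ contains a spare vertex; if moreover $|L|>4$, then $L$ has a spare corner that is not opposite to $x$.
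\end{claim}
\begin{proof}
Suppose first that $L$ is an edge $xu$. If $v$ were the only neighbor of $u$ in $C$, then $u$ would be a corner of $G$, and $v$ would lie on $\partial$. So $u$ is spare.

Now let $|L|\ge3$. We include the case $L=H$, in which all references to $x$ are to be ignored. Let $u$ be a corner of $L$ other than $x$, $\ell$, and the corners of $G$. Then $u$ has either two neighbors in $C$ or a neighbor in $C\cap\partial$, so $u$ is spare. Call a corner of $L$ \emph{close} if it equals $x$ or is opposite to $x$. Since $x$ has a neighbor outside $L$, it lies in at most two unit squares of $L$. If it lies in two, then they share an edge and $x$ is not a corner. So at most two corners are close. If $L$ contains no corner of $G$, then we choose a corner of $L$ that is neither close nor $\ell$.

Otherwise, let $P$ be a maximal subpath of $\partial$ in $L$ through a corner of $G$. Recall that $\partial\not\subseteq L$. A corner of $G$ that lies in $L$ has both of its neighbors in $L$, so it is not an endpoint of $P$. Each of the two endpoints $u,u'$ of $P$ is therefore a corner of $L$ with exactly one neighbor outside $L$, and that neighbor lies on $\partial$. In particular $u,u'\ne\ell$. Thus each of $u,u'$ is spare unless it equals $x$.

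It remains to show that $|L|=4$ if both $u$ and $u'$ are close. If one of them is $x$, then a unit square has two opposite vertices that are corners of $L$. All four of its edges lie on the polygon, and $|L|=4$. If both are opposite to $x$, then they belong to two squares that share an edge, and the polygon has a straight side $\sigma$ of length two from $u$ to $u'$, with $x\notin\sigma$. The path $P$ also runs along the polygon from $u$ to $u'$, and it is not straight. So the polygon is $P\cup\sigma$. Then only vertices of $\sigma$ have neighbors outside $L$, which contradicts $x\notin\sigma$.
\end{proof}

\begin{claim}\label{cl:exchange}
$H$ has an even split $(A,B)$ with a spare vertex $u\in A$ such that $A-u$ is connected and adjacent to $v$.
\end{claim}
\begin{proof}
Let $K$ be the core of the current split of $H$. If $K$ has no heavy vertex, then $H=K$. Apply Lemma~\ref{lem:middle}(b) to a spare corner $u$, noting that $v$ has the neighbors $\ell$ and $t$ in $H-u$.

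If $K$ has at least two heavy vertices, take the split from Lemma~\ref{lem:heavy}, and let $A$ be the part that contains $t$. It contains a leaf block of $H$, and we let $u$ be a spare vertex of that block.

Finally, suppose that $x$ is the only heavy vertex. Then $K$ is a leaf block with cut vertex $x$, and $|K|\ge m+1$ because one part lies in $K-x$. We have $|K|>4$. Otherwise $K$ would be a unit square and $m\le3$; since $v\notin\partial$, the grid would be $3\times3$, where every unit square contains $v$. So $K$ has a spare corner $u$ whose opposite vertex $w$ is not $x$.

Let $u_1,u_2$ be the neighbors of $u$ in $K$. Deleting a cut vertex from $K-u$ leaves exactly two components, one containing $u_1$ and one containing $u_2$. As $(u_1,w,u_2)$ is a path, only $w$ can be such a cut vertex. Choose $u_j\ne x$; if $w$ is a cut vertex of $K-u$, choose $u_j$ in the component of $K-u-w$ that avoids $x$. By Lemma~\ref{lem:shrink}, $K-u$ has a bipolar order from $x$ to $u_j$. Let $Y$ consist of $u$ and the last $m-1$ vertices of this order, and let $X=H\setminus Y$. Then $(X,Y)$ is an even split, $T_x\subseteq X$, and $Y-u$ is connected. If $t\in Y$, use $A=Y$ and the vertex $u$. If $t\in X$, use $A=X$ and a spare vertex of a leaf block in $T_x$.
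\end{proof}

At most two recombinations now take the current map to $(A,B,C)$ and then to
\[
(A-u+v,\ B,\ C'),\qquad C'=C-v+u.
\]
The district $C'$ is outer, since its complement $H'=H-u+v$ is connected. Let $\Delta$ be the number of edges of $H'$ minus that of $H$. It equals the number of neighbors of $v$ in $H-u$ minus the degree of $u$ in $H$. The vertex $v$ has two neighbors in $H$ if $|Q|\ge2$, and three if $|Q|=1$. There are three cases.
\begin{itemize}
\item If $u\notin\{\ell,r\}$, then $u$ is not adjacent to $v$, so $\Delta\ge0$. If $\Delta=0$, then $|Q|\ge2$ and $Q-v$ is a cap of $C'$.
\item If $u=\ell$, then $u$ has degree one in $H$, and the same conclusions hold.
\item If $u=r$, then $v$ has two neighbors in $H-u$, so $\Delta\ge0$. If $\Delta=0$, then the vertices above and to the right of $r$ lie in $H$, and the vertex below $r$ lies in $C$. Hence $Q-v+r$ is a cap of $C'$.
\end{itemize}
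Thus either $H$ gains an edge, or its number of edges is unchanged and there is a cap of the same orientation that starts one step further to the right. In the latter case we continue with that cap. So $H$ gains an edge within $\max\{a,b\}$ trades. As $G$ has fewer than $2ab$ edges, no cap remains after $O(ab\max\{a,b\})$ trades.
\end{proof}

\begin{lemma}\label{lem:convex}
If $C$ has no cap, then every row meets $H$ in an interval, possibly empty. The same holds for every column, unless $b=2$ and $C$ is a path in one column that avoids the first and last rows.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal horizontal path in $C$. We first show that every run meets $\partial$. Suppose otherwise. In the adjacency graph of the runs, choose a run $Q$ at maximum distance from the runs that meet $\partial$. The vertices $\ell$ and $r$ immediately to the left and right of $Q$ lie in $H$.

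Suppose that $Q$ is adjacent to two different runs $Q_1$ and $Q_2$. By the choice of $Q$, both are connected to $\partial$ in $C\setminus Q$, and so to each other by (P1). Hence $C$ contains a cycle that enters $Q$ from $Q_1$, follows $Q$, leaves to $Q_2$, and otherwise avoids $Q$. If one of $Q_1,Q_2$ is above $Q$ and the other is below, this cycle separates $\ell$ from $r$. If they lie in the same row, it separates $\ell$ from a vertex of $H$ between $Q_1$ and $Q_2$. Both are impossible, as $H$ is connected.

So $Q$ is adjacent to exactly one run $Q_1$, say below it. If both endpoints of $Q$ are adjacent to $Q_1$, then $Q$ is a cap. Otherwise an endpoint of $Q$ has three neighbors in $H$ and one in $C$, and it forms a cap by itself. This contradiction shows that every run meets $\partial$.

Now suppose that some row does not meet $H$ in an interval. Then it contains a run $Q$ with a vertex of $H$ on each side. Since $Q$ meets $\partial$, it lies in the first or last row, and $C\cap\partial=Q$ by (P1). There is then no other run, so $m=|Q|\le b-2$, which is false. The same argument for columns shows that a column can fail only if $C$ is a path in that column avoiding the first and last rows. In that case $hb\le3h-2$, so $b=2$.
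\end{proof}

\subsection{Reaching the Canonical Map}

\begin{lemma}\label{lem:finish}
If $C$ has no cap, then at most three recombinations lead to the canonical map.
\end{lemma}
\begin{proof}
Since $H$ is connected, its intervals in consecutive nonempty rows overlap. So the part of $H$ in any range of consecutive rows is connected. We first assume that $h\ge2$, so that $m\ge2b$.

\begin{claim}\label{cl:row}
There are an index $i$ and an even split $(A,B)$ of $H$ such that $A$ lies in rows $1,\dots,i$ and $B$ lies in rows $i,\dots,a$.
\end{claim}
\begin{proof}
This is clear if some initial set of rows contains exactly $m$ vertices of $H$. That covers the exception in Lemma~\ref{lem:convex}: there, fewer than $m$ vertices lie above $C$, fewer than $m$ lie below it, and each remaining row has one vertex of $H$.

So assume that all columns meet $H$ in intervals, and that $H=X\cup I\cup Y$, where $I$ lies in row $i$, $X$ lies above it, $Y$ lies below it, and $|X|,|Y|<m$. Number the vertices of $I$ as $1,\dots,w$. Put $j=m-|X|$, so that $w-j=m-|Y|$. Both $X$ and $Y$ have more than $m-b>0$ vertices. By reflection we may assume $j\le w-j$, that is, $|X|\ge|Y|$.

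Let $U$ and $D$ be the nonempty intervals of vertices of $I$ adjacent to $X$ and to $Y$, respectively. Let $f=\lambda+1$ and $g=w-\mu$ be the first and last elements of $U\cup D$. By reflection we may assume $\lambda\ge\mu$. We first show that
\begin{equation}\label{eq:overlap}
|U\cap D|\ge\lambda+\mu+1.
\end{equation}
Suppose that $X$ meets $\alpha$ columns and $Y$ meets $\beta$ columns. A column that meets both passes through $U\cap D$. The columns of the first $\lambda$ and last $\mu$ vertices of $I$ meet neither. Hence $\alpha+\beta\le b-\lambda-\mu+|U\cap D|$. Counting rows gives $a-1\ge|X|/\alpha+|Y|/\beta$, and so
\begin{align*}
(a-1)(\alpha+\beta)&\ge|X|+|Y|+|Y|\Big(\frac\beta\alpha+\frac\alpha\beta\Big)\ge(2m-w)+2|Y|\\
&>4m-3b\ge3m-b=(a-1)b.
\end{align*}
Thus $\alpha+\beta>b$, which proves~\eqref{eq:overlap}. Write $U\cap D=[c,d]$, where $d\ge c+\lambda+\mu$.

It suffices to find an interval $J\subseteq I$ of $j$ vertices that meets $U$, such that every component of $I\setminus J$ meets $D$. Then $A=X\cup J$ and $B=H\setminus A$ are as required. Let $J_1=[1,j]$ and $J_2=[w-j+1,w]$. These two intervals are disjoint.

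\smallskip\noindent\textit{Case 1: $j\le\lambda$.}
The interval $[c+1,c+j]$ lies in $U$, and it works if $c+j<d$ or $w\in D$. Otherwise $c+j=d$, so $\mu=0$ and $w\in U$. Then $J_2$ works, since $c\le w-j$.

\smallskip\noindent\textit{Case 2: $j>\lambda$.}
Now $f\in J_1$ and $g\in J_2$. If $f\in U$ and $g\in D$, take $J_1$. If $f\in D$ and $g\in U$, take $J_2$. If $f,g\in U$, take one of $J_1,J_2$ that does not contain $D$. In the remaining case $f,g\in D\setminus U$, so $U=[c,d]$ and $d<g$. If $c\le j$, take $J_1$. If $c>j$, take $[c+\lambda-j+1,\,c+\lambda]$, which contains $c+\lambda\in U$ and lies strictly between $f$ and $g$.
\end{proof}

Recombine to the map $(A,B,C)$ given by Claim~\ref{cl:row}. If $i\ge h+2$, then $B$ avoids the first $h+1$ rows. Otherwise $i\le h+1\le2h-1$, and $A$ avoids the last $h+1$ rows. By symmetry, assume the former. The first $h+1$ rows form a connected set of more than $m$ vertices. They therefore meet both $A$ and $C$, and $V\setminus B$ is connected. Let $T$ consist of the first $h$ rows. A path in $V\setminus B$ that starts outside $T$ meets row $h+1$ before it enters $T$, and this row avoids $B$. So $V\setminus(B\cup T)$ is connected. The balanced map $(T,\,V\setminus(B\cup T),\,B)$ shares $B$ with the current map and $T$ with the canonical map.

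The case $h=1$ is known~\cite{EJV}, and we include a short argument. Now $m=b$. If $H$ misses a row, then $C$ is that row and we are done. Otherwise the connected set $C$ lies on one side of $H$. Say that it consists of the first $c_i<b$ vertices of row $i$, for $i=1,2,3$. Then $c_1+c_2+c_3=b$, and $c_2\ge1$ because $C$ is connected. Let $B$ consist of the last $b-c_3$ vertices of row~3 and the last $c_3$ vertices of row~2. The set $H\setminus B$ occupies columns $c_1+1,\dots,b$ of row~1 and columns $c_2+1,\dots,c_1+c_2$ of row~2. Both $B$ and $H\setminus B$ are connected. So is $V\setminus(B\cup T)$, where $T$ is the first row, and we finish as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Lemmas~\ref{lem:outer}, \ref{lem:caps}, and~\ref{lem:finish}, every balanced map is within $O(ab\max\{a,b\})$ recombinations of the canonical map.
\end{proof}

\section{Connectedness for Triangulations}\label{sec:disk}

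A \emph{triangulated disk} is a biconnected plane graph whose bounded faces are triangles.

\begin{theorem}\label{thm:disk}
If $G$ is a 3-connected triangulated disk with $3m$ vertices, then $\R_0(G)$ is connected.
\end{theorem}

Here we measure progress by the size of the core. Lemma~\ref{lem:grow} enlarges it until the union of two districts is biconnected, and Lemma~\ref{lem:bases} connects all maps that arise in this way.

\subsection{Bases}

A \emph{base} is a biconnected set $K$ such that $V\setminus K$ is connected and meets $\partial$. By 3-connectivity, every edge is a base, and so is $V-z$ for every $z\in\partial$. An \emph{apex} of $K$ is a vertex outside $K$ with at least two neighbors in $K$.

A base $K$ with $|K|\ge3$ has an outer cycle $Z$, and $V\setminus K$ lies outside $Z$. So $K$ is itself a triangulated disk. If $u\in K$ has a neighbor outside $K$, then $u\in Z$ and the neighbors of $u$ in $K$ form a path. When $K$ is an edge, let $Z$ be the closed walk along its two sides.

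Let $G^+$ be the triangulation obtained by adding a vertex $\omega$ adjacent to all of $\partial$. On the outer side of each edge of $Z$ lies a triangle of $G^+$. Its third vertex is not in $K$, as otherwise this triangle would be the entire outer face of $K$. So the third vertex is an apex or $\omega$, and it can be $\omega$ only for an edge of $\partial$.

\begin{lemma}\label{lem:pocket}
Let $K$ be a base, and let $Y\subseteq V\setminus K$ be a connected set that meets $\partial$ and contains all apexes of $K$. Then every component $F$ of $V\setminus(K\cup Y)$ has at most one neighbor in $K$ and at least two in $Y$. Every nonempty subset of $F$ has at least three neighbors.
\end{lemma}
\begin{proof}
A path through $F$ between two distinct vertices of $K$ would divide the outer face of $K$ into two regions, each incident to an edge of $Z$. The triangles on these two edges have their third vertices in $Y+\omega$, one in each region. This is impossible, since $Y+\omega$ is connected in $G^+$ and avoids $K\cup F$. So $F$ has at most one neighbor in $K$, and some vertex of $K$ is not adjacent to $F$. The other assertions follow from 3-connectivity.
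\end{proof}

We will choose $Y$ minimal among the connected subsets of $V\setminus K$ that contain all apexes and a given connected set $S$ that meets $\partial$. Extending a spanning tree of $S$ to one of $Y$, and taking a leaf outside $S$, shows that
\begin{enumerate}
\item[$(\star)$] if $Y\ne S$, then there is an apex $y\in Y\setminus S$ such that $Y-y$ is connected.
\end{enumerate}

\begin{lemma}\label{lem:shell}
If $K\subsetneq K'$ are bases, then $K+y$ is a base for some $y\in K'\setminus K$.
\end{lemma}
\begin{proof}
Choose $Y$ as above for $S=V\setminus K'$. If $Y=S$, then by Lemma~\ref{lem:pocket} a component of $K'\setminus K$ has at most one neighbor in $K$, although $K'$ is biconnected. So $(\star)$ gives an apex $y\in K'\setminus K$, and $K+y$ is biconnected. Its complement contains $S$, and it is connected because every component of $V\setminus(K\cup Y)$ has a neighbor in $Y-y$.
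\end{proof}

\subsection{Enlarging the Core}

If the core has only one heavy vertex, then Lemma~\ref{lem:heavy} is not available. We will instead route a trade through a vertex at which all three districts meet. The following shrinking argument provides such a vertex.

\begin{lemma}\label{lem:junction}
Let $K$ be a base with outer cycle $Z=(z_0,z_1,\dots)$, and let $1\le\beta\le|K|-2$. There are an index $i\ge1$ and a connected set $X\subseteq K-z_i$ of $\beta$ vertices such that $z_0,\dots,z_{i-1}\in X$, and $W=K\setminus(X+z_i)$ is connected and contains $z_{i+1}$.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$ and $i=0$, and enlarge $X$ one vertex at a time. While $|X|<\beta$, we have $|W|\ge2$. Since $(X+z_i,W)$ is a split of $K$, the set $W\cap Z$ is an arc that starts at $z_{i+1}$.

If every component of $W-z_{i+1}$ meets $Z$, then $W-z_{i+1}$ is connected and contains $z_{i+2}$. Add $z_i$ to $X$ and increment $i$.

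Otherwise some component $W'$ of $W-z_{i+1}$ avoids $Z$. Take an end of $W'+z_{i+1}$ away from $z_{i+1}$. It contains no cut vertex of $W$, and it has one neighbor in $W$ and none outside $K$. By 3-connectivity, it has a neighbor in $X$. Move one of its vertices that is adjacent to $X$ into $X$. This case cannot occur when $X$ is empty, so $i\ge1$ after the first step.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $(A,B,C)$ be a balanced map in which $C$ is outer and the core $K$ of $(A,B)$ is a proper subset of $H=A\cup B$. Then at most five recombinations lead to a balanced map $(A',B',C')$ in which $C'$ is outer and the core of $(A',B')$ properly contains $K$.
\end{lemma}
\begin{proof}
Every component of $H\setminus K$ is adjacent to $C$, so $K$ is a base. As $K$ is a block of $H$, all its apexes lie in $C$. Let $S$ consist of one vertex of $C\cap\partial$, and choose a minimal connected set $Y\subseteq C$ that contains $S$ and all apexes. Call the components of $V\setminus(K\cup Y)$ \emph{pockets}. If $Y=S$, then there is a pocket, and it cannot have two neighbors in $Y$. So Lemma~\ref{lem:pocket} implies $Y\ne S$, and $(\star)$ gives an apex $y$. We aim to add $y$ to the core.

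\smallskip\noindent\textbf{Making $y$ removable.}
Let $F$ be a pocket that meets $H$. It has a unique neighbor $x\in K$, and $F\cap H\subseteq T_x$. In the subgraph induced by $F$, $x$, and $Y-y$, contract $Y-y$ to a vertex $y^*$ and add the edge $xy^*$. The result is biconnected. Indeed, $F$ is connected and adjacent to both $x$ and $y^*$. If a vertex $f\in F$ separated a subset of $F$ from $x$ and $y^*$, then this subset would have no neighbors in $G$ other than $f$ and $y$, contrary to Lemma~\ref{lem:pocket}.

Take a bipolar order from $x$ to $y^*$. Assign the first $|F\cap H|$ vertices of $F$ to the district of $x$, and the others to $C$. One recombination does this for all pockets with $x\in A$, and another for all pockets with $x\in B$. We keep the names $A$, $B$, $C$, and $H$. The core is still $K$, and $Y\subseteq C$. Every vertex of $C$ in a pocket is now connected to $Y-y$ within $C-y$, so $C-y$ is connected. For each heavy vertex $x$, choose a pocket that meets $T_x$, and let $p(x)$ be the last vertex of $H$ in its order. Then $T_x-p(x)$ is connected and $p(x)$ is adjacent to $C-y$.

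\smallskip\noindent\textbf{A direct trade.}
Suppose that $H$ has an even split $(A,B)$ with core $K$ such that $A$ contains a heavy vertex $x$ and a neighbor of $y$ in $K$. Recombine to this split, and then to
\[
(A-p(x)+y,\ B,\ C-y+p(x)).
\]
The third district contains $S$ and is outer. The biconnected set $K+y$ meets both other districts, so it lies in their core. By Lemma~\ref{lem:heavy}, this settles the case of two or more heavy vertices.

\smallskip\noindent\textbf{One heavy vertex.}
Let $x$ be the only heavy vertex, so that $|K|\ge m+1$. The set $K\cap\partial$ is an arc of $\partial$, possibly empty. Its edges are the edges that $Z$ shares with $\partial$, and its inner vertices have no neighbors outside $K$. We can therefore label $Z=(z_0,z_1,\dots)$ so that $z_0=x$, some $z_q$ is adjacent to $y$, and the path $(z_0,\dots,z_q)$ uses no edge of $\partial$.

Apply Lemma~\ref{lem:junction} with $\beta=|K|-m$. Then $A=X\cup T_x$ and $B=K\setminus X$ form an even split with core $K$, and $B-z_i$ is connected. If $y$ has a neighbor in $X$, use the direct trade. Otherwise $i\le q$, and $y$ has at least two neighbors in $B$. The edge $z_{i-1}z_i$ is not on $\partial$, so some apex is adjacent to both of its endpoints. This apex is not $y$, as $z_{i-1}\in X$. Hence $z_i$ is adjacent to $C-y$. Recombine to $(A,B,C)$, and then successively to
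\[
(A,\ B-z_i+y,\ C-y+z_i)\quad\text{and}\quad(A-p(x)+z_i,\ B-z_i+y,\ C-y+p(x)).
\]
Again the third district is outer and the new core contains $K+y$.
\end{proof}

\subsection{Maps with a Biconnected Union of Two Districts}

By Lemma~\ref{lem:shrink}, every base of size $2m$ has an even split. So its complement is a district of a balanced map, and it determines a component of $\R_0(G)$.

\begin{lemma}\label{lem:bases}
All bases of size $2m$ determine the same component of $\R_0(G)$.
\end{lemma}
\begin{proof}
For a base $H$ with $|H|\ge2m$, let $\kappa(H)$ be the set of components determined by the bases of size $2m$ contained in $H$. It is nonempty, since Lemma~\ref{lem:shell} lets us grow such a base from an edge of $H$. Call two distinct bases $H=J+u$ and $H'=J+u'$, with $u,u'\notin J$, \emph{twins} if $V\setminus J$ is connected. In that case $u$ has a neighbor outside $H$, so its neighbors in $H$ form a path. The same holds for $u'$ in $H'$. We prove two statements by induction on $t\ge2m$.
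\begin{enumerate}
\item[(I$_t$)] Every base $H$ of size $t$ has $|\kappa(H)|=1$.
\item[(II$_t$)] Twins $H$ and $H'$ of size $t$ have $\kappa(H)=\kappa(H')$.
\end{enumerate}

Statement (I$_{2m}$) is trivial. For (II$_{2m}$), note that $u'$ has at least two neighbors in $J$. Lemma~\ref{lem:middle}(b) gives an even split $(A,B)$ of $H$ such that $(A-u+u',B)$ is an even split of $H'$. The two corresponding maps share $B$.

Let $t>2m$. By Lemma~\ref{lem:shell}, every base of size $2m$ in a base $H$ of size $t$ lies in a base of the form $H-u$. Any two distinct bases of this form are twins. So (I$_t$) follows from (I$_{t-1}$) and (II$_{t-1}$).

For (II$_t$), it now suffices to show that $\kappa(H)$ and $\kappa(H')$ intersect. If $J$ is biconnected, then it is a base, and both sets contain $\kappa(J)$. Otherwise let $c$ be a cut vertex of $J$. By Lemma~\ref{lem:middle}(a), $J$ has a bipolar order. The sets $L$ and $L'$ of vertices before and after $c$ are the two components of $J-c$. Reversing the order if necessary, assume that $|L|\le|L'|$. Then $|L'|\ge m$, because $|L|+|L'|=t-2\ge2m-1$.

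Each of $u,u'$ has neighbors in both $L$ and $L'$, and its neighbors in $J$ form a path. So both are adjacent to $c$. The only neighbors of $L$ in $H$ are the adjacent vertices $u$ and $c$, so $H\setminus L$ is biconnected. Its complement is connected, since $L$ is adjacent to $u'$. Thus $H\setminus L$ is a base. Likewise $H'\setminus L$ is a base, and the two are twins. If their size is at least $2m$, we are done by induction.

Otherwise, Lemma~\ref{lem:shell} gives bases $H_0$ and $H_0'$ of size $2m$ with
\[
H\setminus L\subseteq H_0\subseteq H\qquad\text{and}\qquad H'\setminus L\subseteq H_0'\subseteq H'.
\]
Let $B\subseteq L'$ consist of the last $m$ vertices of the order. Both $B$ and $J\setminus B$ are connected, and hence so is $(L'\setminus B)+c$. The vertex $u$ is adjacent to $c$, and every component of $H_0\cap L$ is adjacent to $u$ or $c$. So $H_0\setminus B$ is connected, and similarly $H_0'\setminus B$ is connected. The balanced maps $(H_0\setminus B,\,B,\,V\setminus H_0)$ and $(H_0'\setminus B,\,B,\,V\setminus H_0')$ share $B$. This proves (II$_t$).

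Finally, every base is contained in $V-z$ for some $z\in\partial$. If $z$ and $z'$ are consecutive on $\partial$, then $V-z$ and $V-z'$ are twins. The lemma follows from (I$_{n-1}$) and (II$_{n-1}$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
By Lemma~\ref{lem:outer} and repeated use of Lemma~\ref{lem:grow}, every balanced map is connected to one in which the complement of some district is a base. By Lemma~\ref{lem:bases}, all such maps lie in one component.
\end{proof}

The next construction shows that 3-connectivity is needed. For $m=2$, it is an example of Cannon~\cite{Cannon}.

\begin{observation}\label{obs:locked}
For every $m\ge2$, there is a triangulated disk $G$ with $3m$ vertices such that $\R_0(G)$ is disconnected.
\end{observation}
\begin{proof}
Take a triangle $x_1x_2x_3$, with indices modulo three. Glue a triangulated $(m+1)$-gon to each edge $x_ix_{i+1}$, and let $P_i$ be the path of its $m-1$ new vertices. The sets $V_i=P_i+x_i$ form a balanced map. Within $V_{i-1}\cup V_i$, the only neighbor of $P_i$ is $x_i$, so every connected set of $m$ vertices that meets $P_i$ contains $x_i$. Hence $V_{i-1}\cup V_i$ has only one even split, and the map is an isolated node. The sets $P_i+x_{i+1}$ form a different balanced map.
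\end{proof}

\section{Connectedness with Slack}\label{sec:slack}

\begin{theorem}\label{thm:slack}
Let $G$ be an $a\times b$ grid with $a,b\ge2$, or a 3-connected triangulated disk, with $3m$ vertices. Then $\R_s(G)$ is connected for every $s\ge0$.
\end{theorem}
\begin{proof}
Let $(A,B,C)$ be an unbalanced map with $|A|\ge|B|\ge|C|$. Then $|A|\ge|C|+2$. We decrease the sum of the squared sizes while keeping every size between $|C|$ and $|A|$. Repeating this leads to a balanced map, and Theorems~\ref{thm:grid} and~\ref{thm:disk} complete the proof.

As $G$ is biconnected, an end of $A$ contains a vertex $v$ adjacent to another district, and $A-v$ is connected. If that district is $C$, or if $|A|\ge|B|+2$, move $v$ to it. So assume that $v$ is adjacent to $B$ and $|B|\ge|A|-1$. Let $H=A\cup B$.

If $H$ is not biconnected, then $A$ or $B$ contains a leaf block of $H$. Some vertex $u$ of this block, other than its cut vertex, is adjacent to $C$. If the district of $u$ has $|A|$ vertices, move $u$ to $C$. Otherwise move $v$ to $B$ first, and then move $u$ to $C$.

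If $H$ is biconnected, we find a neighbor $u$ of $C$ to which Lemma~\ref{lem:middle} applies. If $C$ meets $\partial$, take any neighbor of $C$. If not, take one outside $\partial$ when possible. In both cases all faces of $H$ at $u$, except the one containing $C$, are bounded faces of $G$. These triangles or unit squares provide a path in $H-u$ through all neighbors of $u$ in $H$. In the remaining case, $C$ avoids $\partial$ and all its neighbors lie on $\partial$. Then each of them has degree two in $H$. This is clear for a grid. In a triangulated disk, all vertices around the face of $H$ that contains $C$ are adjacent to $C$, and $\partial$ has no chords, so $H=\partial$.

Take the order from Lemma~\ref{lem:middle}(a). Recombine $A$ and $B$ so that one district consists of $u$ and the first $|A|-1$ vertices, and then move $u$ to $C$.
\end{proof}

\section{Conclusion}\label{sec:con}

Recombinations connect all partitions into three equal districts in rectangular grids and in 3-connected triangulated disks. Consequently, any Markov chain that gives positive probability to every recombination is irreducible on these maps, at every tolerance.

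Our proof for grids yields a polynomial bound on the diameter. The induction in Lemma~\ref{lem:bases} branches, and we do not know whether the diameter is polynomial for triangulated disks. Theorem~\ref{thm:disk} also leaves out triangular regions of the triangular lattice, whose corners have degree two. By Observation~\ref{obs:locked}, the triangle with three vertices on each side is a true exception.

Lemmas~\ref{lem:shrink}--\ref{lem:heavy} do not use planarity. Is $\R_0(G)$ connected for every 3-connected graph $G$ on $3m$ vertices? Finally, our arguments rely on redividing the entire complement of a district in one move, so they do not address maps with four or more districts.

\end{document}
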